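# The Nitsche bound without boundary conditions, and comparison principles for harmonic maps of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaniec, Kovalev and Onninen conjectured that an injective harmonic map $h$ of a doubly connected domain $\Omega$ into $\mathbb C\setminus\{0\}$, not homotopic to a constant, satisfies $\sup|h|/\inf|h|\ge\cosh\operatorname{Mod}\Omega$. We prove this conjecture, with the sharp dependence on the degree and on the distortion. We also prove their Domain Comparison Principle. Their Target Comparison Principle is false as stated, but we show that it holds after an arbitrarily small decrease of the modulus of the source. Finally, we disprove their conjectured lower bound for the affine modulus.

## 1. Introduction

A *ring* is a doubly connected domain in $\mathbb C$. Its *hole* is the bounded component of its complement. A ring has modulus $T<\infty$ if it is conformally equivalent to
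$$A_T=\{z:1<|z|<e^T\},$$
and has modulus $\infty$ if there is no such $T$. The *degree* of a continuous map between rings is the number of times the image of a positively oriented loop around the first hole winds around the second hole.

### The problems and what was known

Iwaniec, Kovalev and Onninen [IKO1] proved Nitsche's conjecture of 1962: a harmonic homeomorphism of $A_T$ *onto* $\{r<|w|<R\}$ exists if and only if $R/r\ge\cosh T$. They then proposed a version with no assumption on boundary behaviour.

**Conjecture** [IKO2, Conjecture 1.11]. *If $\Omega$ is a ring and $h:\Omega\to\mathbb C\setminus\{0\}$ is harmonic of nonzero degree, then*
$$\frac{\sup|h|}{\inf|h|}\ge\cosh\Big(\tfrac12\operatorname{Mod}\Omega\Big).$$
*If $h$ is also injective, the factor $\frac12$ can be omitted.*

The best previous results I know are the following.

* The second assertion holds when the hole of $h(\Omega)$ is a disc centred at $0$. Under this hypothesis a sharp quasiconformal refinement is also known [IKO1], [IKO2].
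* Deng, Li, Liu and Ma [DLLM] recently proved the first assertion, along with the higher-dimensional Nitsche conjecture. They also obtained the bound $\cosh\operatorname{Mod}\Omega$ for maps of nonzero degree such that $|h|$ tends in $L^2$ to $\inf|h|$ at one end and to $\sup|h|$ at the other. For degree at least two, they showed that this same inequality is strict.

Both results that reach $\cosh\operatorname{Mod}\Omega$ require $|h|$ to equal its infimum along a whole boundary component. To my knowledge the second assertion has remained open.

For general targets, the following problems were posed in [IKO3, Problems 1.5 and 1.6]. Suppose that there is a harmonic homeomorphism of a ring $\Omega$ onto a ring $\Omega^*$. The inclusions below are assumed to be homotopy equivalences.

* **Domain Comparison Principle.** If $\operatorname{Mod}\Omega<\infty$, then every ring $\Omega'\subset\Omega$ admits a harmonic homeomorphism onto $\Omega^*$.
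* **Target Comparison Principle.** The ring $\Omega$ admits a harmonic homeomorphism onto every ring $G\supset\Omega^*$ of finite modulus.

Let $\operatorname{Mod}_@G$ be the supremum of the moduli of the real-affine images of $G$. We use the following existence theorem.

**Theorem A** [IKO3, Theorem 1.4]. *If $\operatorname{Mod}\Omega<\operatorname{Mod}_@G$, then a harmonic homeomorphism of $\Omega$ onto $G$ exists if and only if $\mathbb C\setminus G$ is unbounded.*

Kovalev and Li [KL] proved existence also when $G$ is Dini-smooth and $\operatorname{Mod}\Omega$ is slightly larger than $\operatorname{Mod}G$.

### Results

**Theorem 1.** *Let $\Omega$ be a ring of modulus $T$, and let $h:\Omega\to\mathbb C\setminus\{0\}$ be harmonic of degree $\pm n$, where $n\ge1$.*

*(a) We have $\sup|h|/\inf|h|\ge\cosh(nT/2)$.*

*(b) If $|h_{\bar z}|\le k|h_z|$ for some $k\in[0,1]$, then*
$$\frac{\sup|h|}{\inf|h|}\ \ge\ \cosh nT+\frac{1-k}{1+k}\,\sinh nT .$$

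By Lewy's theorem, an injective harmonic map or its conjugate has positive Jacobian. Hence **the case $n=k=1$ of (b) proves the second assertion of the Conjecture.**

Both bounds are sharp for all values of the parameters. Equality holds in (a) for $z^n+\bar z^{-n}$ on $e^{-T/2}<|z|<e^{T/2}$, and in (b) for $z^n+k\bar z^{-n}$ on $A_T$. Part (a) is new for $n\ge2$. The case $k=0$ of (b) is the classical bound for holomorphic maps.

**Theorem 2.** *Let $\Omega$ and $G$ be rings with $\mathbb C\setminus G$ unbounded. Suppose there is an injective harmonic map of $\Omega$ into $G$ of nonzero degree. Then every ring $\Omega'$ with $\operatorname{Mod}\Omega'<\operatorname{Mod}\Omega$ admits a harmonic homeomorphism onto $G$. Consequently, the Domain Comparison Principle is true.*

**Theorem 3.** *(a) The Target Comparison Principle fails for $\Omega=A_T$, for every $T\in(0,\infty)$. Thus the strict inequality in Theorem 2 is needed.*

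*(b) For all small $T$ there is a harmonic homeomorphism of $A_T$ onto a ring $\Omega^*$ with $\operatorname{Mod}_@\Omega^*<\log\cosh T$. This disproves* [IKO3, Conjecture 1.3].

### Method

The sharp estimates use the key idea of Forstnerič and Kalaj [FK]. They solve an extremal problem for harmonic maps of the disc with a *dual certificate*: a boundary multiplier, built from a zero-free holomorphic function, that points along the normal of the target. The Poisson formula and a pointwise support inequality then give the sharp bound. In Section 2 we construct certificates of this kind that detect the degree. The equality case of a support inequality, which gives uniqueness in [FK], gives Theorem 3(a) here.

The second ingredient is a filling theorem (Section 3). It replaces a map *into* a ring by a covering *onto* that ring, without increasing the distortion. This is what removes the boundary conditions.

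## 2. Dual certificates

Write $z=e^{t+i\theta}$ and $h_t(\theta)=h(e^{t+i\theta})$. Integrals, norms and convolutions on the circle use the measure $d\theta/2\pi$, and $\langle\varphi,\psi\rangle=\int\varphi\bar\psi$. For $0<t<T$ put
$$\lambda_t(\xi)=\frac{\sinh t\xi}{\sinh T\xi},\qquad \lambda_t(0)=\frac tT,\qquad P_t(\theta)=\sum_{j\in\mathbb Z}\lambda_t(j)e^{ij\theta}.$$
A bounded harmonic function on $A_T$ has boundary values $h_0,h_T\in L^\infty$, and
$$h_t=P_{T-t}*h_0+P_t*h_T. \tag{1}$$

The next lemma is classical.

**Lemma 4.** *There is a finite positive measure $\mu_t$ on $(0,\infty)$ such that $\lambda_t(\xi)=\int e^{-s\xi^2}d\mu_t(s)$. In particular, $P_t$ is even and nonincreasing on $[0,\pi]$.*

*Proof.* Put $q=t^2/T^2$ and $c_j=T^2/(\pi j)^2$. The product formula for $\sinh$ gives
$$\lambda_t(\xi)=\frac tT\prod_{j\ge1}\Big(q+\frac{1-q}{1+c_j\xi^2}\Big).$$
Each factor is a completely monotone function of $\xi^2$, and so is the product. Bernstein's theorem gives $\mu_t$. It has no atom at $0$, because $\lambda_t(\xi)\to0$ as $\xi\to\infty$. Thus $P_t$ is a positive mixture of heat kernels of the circle, which are even and decreasing on $[0,\pi]$. ∎

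For $n\ge1$, an *$n$-certificate* is a function $V(\theta)=e^{in\theta}F(e^{i\theta})$ with $\|V\|_1=1$, where $F$ is holomorphic and zero-free near the closed unit disc.

**Lemma 5.** *Let $\gamma$ be a real-analytic loop in $\mathbb C\setminus\{0\}$ with winding number $n\ge1$. Then there is an $n$-certificate $V$ with $\gamma\overline V>0$.*

*Proof.* Write $\gamma=|\gamma|e^{i(n\theta+\varphi)}$, with $\varphi$ real, periodic and real-analytic. Choose $L$ holomorphic near the closed disc with $\operatorname{Im}L=\varphi$ on the circle. Take for $F$ a suitable positive multiple of $e^L$. ∎

**Proposition 6.** *If $h$ is bounded and harmonic in $A_T$ and $V$ is an $n$-certificate, then*
$$|\langle h_t,V\rangle|\le\lambda_{T-t}(n)\|h_0\|_\infty+\lambda_t(n)\|h_T\|_\infty,\qquad 0<t<T. \tag{2}$$

*Proof.* Write $F(z)=\sum_{j\ge0}a_jz^j$. By Lemma 4,
$$(P_t*V)(\theta)=e^{in\theta}\int e^{-sn^2}\Big(\sum_{j\ge0}e^{-2snj}e^{-sj^2}a_je^{ij\theta}\Big)d\mu_t(s).$$
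Since $F$ has no negative frequencies, the inner sum is the convolution of $F$ with a Poisson kernel of the disc and with a heat kernel. Its $L^1$ norm is therefore at most $1$. Hence $\|P_t*V\|_1\le\lambda_t(n)$. By (1),
$$\langle h_t,V\rangle=\langle h_0,P_{T-t}*V\rangle+\langle h_T,P_t*V\rangle,$$
and (2) follows. ∎

**Proof of Theorem 1(a).** By exhausting $\Omega$ with relatively compact subannuli, we may assume that $T<\infty$ and that $h$ is harmonic and zero-free near $\overline{A_T}$. After the conformal change $z\mapsto e^T/z$, if necessary, its degree is $+n$. Apply Lemma 5 to $\gamma=h_{T/2}$. Then
$$\inf|h|\le\int|h_{T/2}||V|=\langle h_{T/2},V\rangle\le2\lambda_{T/2}(n)\sup|h|=\frac{\sup|h|}{\cosh(nT/2)}.\qquad∎$$

**Proposition 7.** *Let $g:A_T\to\{r<|w|<R\}$ be a harmonic covering map of degree $n\ge1$, where $0<r<R<\infty$. Suppose $|g_{\bar z}|\le k|g_z|$ with $k\le1$, and put $\kappa=(1-k)/(1+k)$. Then*
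$$R/r\ge\cosh nT+\kappa\sinh nT.$$

*Proof.* By Lewy's theorem $g$ is a local diffeomorphism. It preserves orientation and has positive degree, so it sends the inner end to the inner end.

For $r<r'<R'<R$, the preimage of $\{r'<|w|<R'\}$ is a ring bounded by analytic Jordan curves. Its modulus tends to $T$ as $r'\to r$ and $R'\to R$, and its conformal parametrisation by an annulus extends across the boundary. We may therefore assume that $g$ is harmonic near $\overline{A_T}$, with $|g_0|=r$ and $|g_T|=R$.

Write $g_0=re^{i\alpha(\theta)}$, and let $V=e^{in\theta}F$ be the certificate given by Lemma 5 for $g_0$. Then $V=|V|e^{i\alpha}$. By (2),
$$\operatorname{Re}\langle g_t,V\rangle\le r\lambda_{T-t}(n)+R\lambda_t(n).$$
Both sides equal $r$ at $t=0$. Comparing derivatives there gives
$$\int|V|\,\partial_t|g|\big|_{t=0}\le-rn\coth nT+\frac{Rn}{\sinh nT}. \tag{3}$$

On the unit circle $|g|$ is constant and minimal, so $\partial_t|g|=\big|\nabla|g|\big|$ there. This is at least the smaller singular value of $Dg$, which is at least $\kappa$ times the larger one. Hence
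$$\partial_t|g|\ge\kappa|\partial_\theta g|\ge\kappa r\alpha'\qquad(t=0).$$
Moreover $\alpha=n\theta+\arg F$. The Cauchy–Riemann equations for $\log F$ and the subharmonicity of $|F|$ give
$$\int|V|\alpha'=n+\frac{d}{d\rho}\Big|_{\rho=1}\int|F(\rho e^{i\theta})|\ \ge\ n.$$
So the left side of (3) is at least $\kappa rn$. Rearranging proves the proposition. ∎

## 3. The filling theorem

**Theorem 8.** *Let $G$ be a ring of modulus $M<\infty$, and let $A=A_T$. Let $h$ be harmonic near $\bar A$, with $h(\bar A)\subset G$ and degree $n\ge1$. Suppose that*
$$\overline{h_{\bar z}}=\omega h_z,$$
*where $\omega$ is holomorphic in $A$ and $|\omega|\le k<1$. If $nT\ge M$, then there are $\sigma\in[0,1)$ and a harmonic covering map $g:A\to G$ of degree $n$ such that*
$$\overline{g_{\bar z}}=\sigma\omega g_z. \tag{4}$$

The use of Schauder's theorem to solve mapping problems for elliptic systems goes back to Bojarski; see [AIM], and see [HS] for harmonic maps with prescribed dilatation. We add two real unknowns to that scheme. One adjusts the modulus. The other forces $g$ and $h$ to agree at a point, which will exclude the only unwanted kind of fixed point.

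*Proof.* Let $\Psi:A_M\to G$ be conformal, sending the inner end to the inner end. Put $H=\Psi^{-1}\circ h$, so that
$$1<|H|<e^M\quad\text{on }\bar A. \tag{5}$$
If $nT=M$, take $\sigma=0$ and $g=\Psi(z^n)$. Assume from now on that $nT>M$.

Call a quasiconformal map *$k$-quasiconformal* if $|f_{\bar z}|\le k|f_z|$ almost everywhere. The standard facts about these maps used below can be found in [AIM, Chapters 3–5].

**Step 1: principal solutions.** Let $\mathcal F$ be the family of $k$-quasiconformal homeomorphisms of $\mathbb C$ that are conformal off $\bar A$ and equal $z+O(1/z)$ at infinity. This family is compact under uniform convergence. Let
$$\mathcal N=\{\nu\in L^2(A):|\nu|\le k\},$$
with functions extended by zero outside $A$. This is a closed, bounded, convex subset of $L^2$.

Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms. Fix $p>2$ with $k\|\mathcal S\|_{L^p\to L^p}<1$. For $\nu\in\mathcal N$, the contraction principle gives a unique solution of
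$$\eta=\nu\,(1+\overline{\mathcal S\eta})$$
in $L^2$. It is supported in $\bar A$ and bounded in $L^p$ independently of $\nu$.

The map $f=f_\nu=z+\mathcal C\eta$ satisfies
$$f_{\bar z}=\nu\overline{f_z}. \tag{6}$$
It is thus the principal solution of an ordinary Beltrami equation whose coefficient is bounded by $k$ and supported in $\bar A$. Hence $f_\nu\in\mathcal F$.

The map $\nu\mapsto f_\nu$ is continuous. Indeed, if $\nu_j\to\nu$ in $\mathcal N$, dominated convergence gives
$$\|\eta_j-\eta\|_2\le(1-k)^{-1}\|(\nu_j-\nu)(1+\overline{\mathcal S\eta})\|_2\to0.$$
By interpolation, $\eta_j\to\eta$ in $L^q$ for $2<q<p$. Therefore $\mathcal C\eta_j\to\mathcal C\eta$ uniformly.

**Step 2: uniformisation.** For $f\in\mathcal F$ let $m_f=\operatorname{Mod}f(A)$. Let $\phi_f:f(A)\to A_{m_f}$ be conformal, preserving the order of the ends. The $k$-quasiconformal map $w_f=\phi_f\circ f$ extends to a homeomorphism of the closed annuli. We make $\phi_f$ unique by requiring $w_f(1)=1$.

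Suppose $f_j\to f$ in $\mathcal F$. We claim that $m_{f_j}\to m_f$, that $w_{f_j}\to w_f$ uniformly on $\bar A$, and that $\phi_{f_j}\to\phi_f$ locally uniformly in $f(A)$.

By repeated reflection, the maps $w_{f_j}$ extend to $k$-quasiconformal maps of $\mathbb C$ fixing $0$ and $1$. Such maps form a compact family. Any subsequential limit $w$ maps $A$ onto some $A_m$, with $m_{f_j}\to m$ along the subsequence. Also, $w\circ f^{-1}$ is the locally uniform limit in $f(A)$ of the corresponding maps $\phi_{f_j}$, so it is conformal. By uniqueness $w=w_f$, which proves the claim.

**Step 3: the fixed point.** Let $(f,\sigma,s)\in\mathcal F\times[0,1]\times[0,T]$. Put $W=c\,w_f^{\,n}$, where the unimodular constant $c$ is determined by
$$W(e^s)/H(e^s)>0. \tag{7}$$
Define
$$A'=\{z\in A:|W(z)|<e^M\},\qquad \Phi=\Psi\circ(c\,\phi_f^{\,n})\quad\text{on }f(A').$$
The function $\Phi$ is holomorphic, and $\Phi'$ has no zeros. Write $[x]_I$ for the point of the interval $I$ nearest to $x$, and set
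$$
\begin{aligned}
\nu^*&=\sigma\,\bar\omega\,\frac{\overline{\Phi'\circ f}}{\Phi'\circ f}\ \text{ on }A',\qquad \nu^*=0\ \text{ elsewhere},\\
\sigma^*&=[\,\sigma+nm_f-M\,]_{[0,1]},\\
s^*&=\big[\,s-\log|W(e^s)/H(e^s)|\,\big]_{[0,T]}.
\end{aligned}
$$

The triple $(\nu^*,\sigma^*,s^*)$ depends continuously on $(f,\sigma,s)$. For $\sigma^*$ and $s^*$ this follows directly from Step 2. Along a convergent sequence of data, Step 2 also gives convergence of $\nu^*$ at every point of $A$ where the limiting $W$ satisfies $|W|\ne e^M$. The remaining points lie in a quasiconformal preimage of a circle, which has area zero. Hence $\nu^*$ converges in $L^2$.

Taking $f=f_\nu$, we obtain a continuous self-map of $\mathcal N\times[0,1]\times[0,T]$. Its image is relatively compact because $\mathcal F$ is compact. By Schauder's theorem it has a fixed point $(\nu,\sigma,s)$. For this fixed point put $m=m_f$ and
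$$g=\Psi\circ W=\Phi\circ f\quad\text{on }A'.$$

By (6) and $\nu=\nu^*$,
$$g_{\bar z}=(\Phi'\circ f)\,\nu\,\overline{f_z}=\sigma\bar\omega\,\overline{g_z}.$$
Thus (4) holds in $A'$. Applying $\partial_{\bar z}$ to (4) in the sense of distributions gives $\overline{\Delta g}=\sigma\omega\Delta g$. Conjugating, we get $\Delta g=|\sigma\omega|^2\Delta g$. Hence $g$ is harmonic in $A'$.

**Step 4: $g$ and $h$ agree at a point.** If $\sigma=0$, then $\nu=0$, $f$ is the identity and $m=T$. This gives $\sigma^*>0$, a contradiction. So $\sigma>0$, and $\sigma=\sigma^*$ implies
$$nm\ge M,\qquad\text{with equality if }\sigma<1. \tag{8}$$

If $s=0$, then $|W(e^s)|=1<|H(e^s)|$, so $s^*>0$. If $s=T$, then $|W(e^s)|=e^{nm}>|H(e^s)|$ by (5) and (8), so $s^*<T$. Therefore $0<s<T$, and $s=s^*$ gives $|W(e^s)|=|H(e^s)|$. Together with (7), this shows that
$$e^s\in A',\qquad g(e^s)=h(e^s). \tag{9}$$

**Step 5: $\sigma<1$.** By (5), we can choose $\rho_1,\rho_2$ with
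$$1<\rho_1<\min|H|\le\max|H|<\rho_2<e^M.$$
By (8), the sets $\gamma_j=\{|W|=\rho_j\}$ are Jordan curves in $A'$ surrounding the hole of $A$. We orient them positively. They bound a ring $A''\Subset A'$ that contains $e^s$.

Let $\Gamma_j=\Psi(\{|w|=\rho_j\})$, and fix a point $b$ in the hole of $G$. The loop $g|_{\gamma_j}$ traverses $\Gamma_j$ exactly $n$ times. The set $h(\bar A)$ lies outside $\Gamma_1$ and inside $\Gamma_2$. In particular, $g-h$ has no zeros on $\gamma_1\cup\gamma_2$. We compute its winding numbers about $0$.

* On $\gamma_1$, contract the loop $g$ to $b$ within the closed interior of $\Gamma_1$. This shows that $g-h$ has the winding number of $b-h$, which is $n$.
* On $\gamma_2$, contract the loop $h$ to $b$ within the interior of $\Gamma_2$. This shows that $g-h$ has the winding number of $g-b$, which is $n$.

Suppose that $\sigma=1$. Then $u=g-h$ is harmonic and satisfies $\overline{u_{\bar z}}=\omega u_z$. It is nonconstant, since it vanishes at $e^s$ but not on $\gamma_1$. Near any zero $z_0$ it therefore has the form
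$$u(z)=c_1(z-z_0)^l+\overline{c_2(z-z_0)^l}+O(|z-z_0|^{l+1}),\qquad l\ge1,\quad |c_2|<|c_1|.$$
So all its zeros are isolated and have positive index. The sum of the indices in $A''$ is $n-n=0$, which contradicts (9).

Hence $\sigma<1$, and $nm=M$ by (8). It follows that $A'=A$ and that $W:A\to A_M$ is a covering of degree $n$. So is $g=\Psi\circ W:A\to G$. ∎

## 4. Proofs of Theorems 1(b) and 2

**Proof of Theorem 1(b).** The functions $h_z$ and $\overline{h_{\bar z}}$ are holomorphic, and $h$ is nonconstant. So $\omega=\overline{h_{\bar z}}/h_z$ extends holomorphically to $\Omega$, with $|\omega|\le k$.

Suppose $|\omega|=1$ somewhere. Then $\omega$ is a constant $e^{2i\alpha}$, and $\operatorname{Im}(e^{i\alpha}h)$ is constant. The image of $h$ is then a connected subset of a line avoiding $0$, so the degree is zero. This contradiction shows that $|\omega|<1$ everywhere.

As in part (a), we may now assume that $h$ is harmonic and zero-free near $\overline{A_T}$ and has degree $+n$. On this compact annulus, $|\omega|\le k'$ for some $k'\le k$ with $k'<1$.

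Take any $0<r<\min|h|$ and $R>\max|h|$, and let $G=\{r<|w|<R\}$. If $nT<\operatorname{Mod}G$, then
$$R/r>e^{nT}\ge\cosh nT+\tfrac{1-k}{1+k}\sinh nT.$$
Otherwise Theorem 8 gives a harmonic covering $g:A_T\to G$ of degree $n$ with $|g_{\bar z}|\le k|g_z|$. Proposition 7 then gives the same lower bound for $R/r$. Let $r\uparrow\min|h|$ and $R\downarrow\max|h|$. ∎

**Proof of Theorem 2.** Put $T=\operatorname{Mod}\Omega'<\infty$. If $T<\operatorname{Mod}G$, Theorem A applies.

Suppose $T\ge\operatorname{Mod}G$. Since $T<\operatorname{Mod}\Omega$, we can restrict the given map to a relatively compact subannulus of modulus $T$. This yields an injective harmonic map $h$ from a neighbourhood of $\overline{A_T}$ into $G$, of degree $\pm1$. Its Jacobian has no zeros, by Lewy's theorem.

After precomposing with $\bar z$ and with $e^T/z$ as needed, the Jacobian is positive and the degree is $1$. Theorem 8 gives a harmonic covering $A_T\to G$ of degree one, which is a homeomorphism. Compose it with a conformal map of $\Omega'$ onto $A_T$.

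In the Domain Comparison Principle, the set $\mathbb C\setminus\Omega^*$ is unbounded. Otherwise $\operatorname{Mod}\Omega^*=\infty$, and Theorem A would exclude the given homeomorphism. Also $\operatorname{Mod}\Omega'\le\operatorname{Mod}\Omega$. If the inequality is strict, apply the first part with $G=\Omega^*$. If equality holds, $\Omega'$ and $\Omega$ are conformally equivalent. ∎

## 5. Proof of Theorem 3

Let $\chi(\theta)=\operatorname{sgn}\cos\theta$, and let $Q=(-1,1)^2\subset\mathbb C$. If a continuous kernel $K$ is even and nonincreasing on $[0,\pi]$, then $\|K-K(\pi/2)\|_1=\langle K,\chi\rangle$. Since $\chi$ has mean zero, it follows that
$$|K*\chi|\le\langle K,\chi\rangle,\qquad \|K(\theta_1-\cdot)-K(\theta_2-\cdot)\|_1\le2\langle K,\chi\rangle. \tag{10}$$

By Lemma 4, this applies to $P_t$. It also applies to the uniform limit
$$N=\lim_{t\to0}\frac{P_t}{t}=\frac1T+\sum_{j\ne0}\frac{j}{\sinh jT}e^{ij\theta},$$
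which is real-analytic and nonconstant.

### Part (a)

Put $B(\theta,t)=(P_t*\chi)(\theta)$ and $\beta(t)=B(0,t)=\langle P_t,\chi\rangle$. The function $B$ is bounded and harmonic, with boundary values $0$ at $t=0$ and $\chi$ at $t=T$. It is even in $\theta$, and $B(\pi-\theta,t)=-B(\theta,t)$. By reflection, $\beta$ is analytic on $[0,T]$, and
$$\beta(0)=0,\qquad\beta(T)=1,\qquad\beta'(0)=\langle N,\chi\rangle>0.$$

By (10), $B(\cdot,t)$ is maximal at $\theta=0$. Hence $\beta''=-\partial_\theta^2B(0,t)\ge0$. The function $\beta$ is not linear: otherwise $B$ and $t/T$ would have the same Cauchy data on $\theta=0$, and would coincide. Therefore
$$a:=\beta'(0)/\beta'(T)\in(0,1).$$
Define
$$\Omega^*=Q\setminus[-a,a],\qquad G=\{u+iv:|u|<1,\ |v|<2-|u|\}\setminus[-a,a].$$
These rings have finite modulus, and the inclusion $\Omega^*\subset G$ is a homotopy equivalence.

**There is a harmonic homeomorphism of $A_T$ onto $\Omega^*$.** Set
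$$h(\theta,t)=aB(\theta,T-t)+B(\theta,t)+iB(\theta-\pi/2,t).$$
The function $p(t)=h(0,t)=a\beta(T-t)+\beta(t)$ is analytic and convex, with $p'(0)=0$. So it increases strictly from $a$ to $1$. Similarly, $\beta$ increases strictly from $0$ to $1$.

Consider the rectangle $(0,\pi/2)\times(0,T)$. On its consecutive sides $t=0$, $\theta=0$, $t=T$, $\theta=\pi/2$, the boundary values of $h$ are
$$a,\qquad p(t),\qquad 1+i,\qquad i\beta(t).$$
They go monotonically once around the boundary of $(0,1)^2$, with three jumps, each along a side of that square.

We use the Radó–Kneser–Choquet theorem in its version for monotone data with jumps (see [D, Chapter 3], [HS]). It states that if boundary data go monotonically once around a convex curve, and their essential range is not contained in a line, then their harmonic extension is a homeomorphism onto the interior of the convex hull of that range. Thus $h$ maps the rectangle homeomorphically onto $(0,1)^2$.

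We have $h(-\theta,t)=\overline{h(\theta,t)}$ and $h(\pi-\theta,t)=-\overline{h(\theta,t)}$. So the four quarters of $A_T$ are mapped onto the four open quarters of $Q$. The four dividing segments are mapped bijectively onto $\pm(a,1)$ and $\pm i(0,1)$. Hence $h$ is a homeomorphism of $A_T$ onto $\Omega^*$.

**There is no harmonic homeomorphism of $A_T$ onto $G$.** Suppose $u+iv$ is one. We may assume that the end $t=0$ corresponds to the slit. Then, almost everywhere,
$$|u_0|\le a,\qquad v_0=0,\qquad |u_T|\le1,\qquad |v_T|\le2-|u_T|. \tag{11}$$

The image of each concentric circle surrounds the slit. So for each $t$ there are $\theta_1,\theta_2$ with $u_t(\theta_1)-u_t(\theta_2)>2a$. Put $V_t=P_t(\theta_1-\cdot)-P_t(\theta_2-\cdot)$. By (1), (10) and (11),
$$2a\big(1-\beta(T-t)\big)\le\int|V_t||u_T|.$$
Divide by $t$, and let $t\to0$ along a sequence on which $\theta_1$ and $\theta_2$ converge. Then $V_t/t$ tends uniformly to a difference $V$ of two translates of $N$. Using (10) again,
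$$2\beta'(0)=2a\beta'(T)\le\int|V||u_T|\le\int|V|\le2\langle N,\chi\rangle=2\beta'(0).$$

Equality holds throughout. In particular, the real-analytic function $V$ is not identically zero, so $|u_T|=1$ almost everywhere. By (11) and the maximum principle, $|v|\le1$ in $A_T$. Thus the point $3i/2\in G$ is omitted, a contradiction. ∎

### Part (b)

Let $E(\theta,t)$ be the bounded harmonic function on the cylinder $|t|<T$ with boundary values $\chi$ at both ends. On the rectangle $|\theta|<\pi/2$, $|t|<T$, it is the harmonic measure of the two sides $t=\pm T$.

By (1) and Lemma 4, applied with height $2T$, we have $E(\cdot,t)=K*\chi$ for a kernel $K$ that is even and nonincreasing on $[0,\pi]$. Hence
$$\pi\,\partial_\theta E=K(\theta+\pi/2)-K(\theta-\pi/2)\le0\qquad(0\le\theta\le\pi/2).$$
The function $1-E$ is the harmonic measure of the other two sides. The same argument, after interchanging the variables and rescaling, gives $\partial_tE\ge0$ for $t\ge0$ and $|\theta|<\pi/2$. By analyticity, both monotonicities are strict.

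On $0<t<T$ define
$$h(\theta,t)=E(\theta,t)+iE(\theta-\pi/2,t).$$
Take two points with $0\le\theta_1<\theta_2\le\pi/2$. If $t_1\le t_2$, their images have different imaginary parts. If $t_1\ge t_2$, their images have different real parts. For fixed $\theta\in[0,\pi/2]$, at least one component is strictly increasing in $t$. So $h$ is injective on this quarter of the annulus. The four quarters go to the four respective quadrants, and the dividing segments go to the half-axes. By symmetry, $h$ is a homeomorphism of $A_T$ onto a ring $\Omega^*\subset Q$ that surrounds $0$.

The maximum principle on the rectangle gives
$$1-E(\theta,t)\le 2\cos\frac{\pi t}{3T}\cdot\frac{\cosh(\pi\theta/3T)}{\cosh(\pi^2/6T)}.$$
For $|\theta|\le\pi/4$ the right side is at most $\delta:=4e^{-\pi^2/(12T)}$. Therefore $\max(|\operatorname{Re}h|,|\operatorname{Im}h|)\ge1-\delta$ everywhere. For small $T$, the hole of $\Omega^*$ thus contains $(1-\delta)Q$.

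Carleman's inequality bounds the modulus of a ring by half the logarithm of the ratio of the area of the filled ring to the area of its hole (see [IKO3, Section 2]). This ratio is affine invariant, so
$$\operatorname{Mod}_@\Omega^*\le-\log(1-\delta).$$
As $T\to0$ this bound is exponentially small, whereas $\log\cosh T\sim T^2/2$. ∎

## References

Statement numbers in [IKO2] and [IKO3] refer to the arXiv versions.

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[DLLM] B. Deng, J. Li, Y. Liu, X.-N. Ma, *The higher-dimensional Nitsche conjecture: sharp bounds and rigidity*, arXiv:2608.27303.

[D] P. Duren, *Harmonic Mappings in the Plane*, Cambridge University Press, 2004.

[FK] F. Forstnerič, D. Kalaj, *On an extremal problem for harmonic maps conformal at a point*, arXiv preprint, May 2026.

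[HS] W. Hengartner, G. Schober, *Harmonic mappings with given dilatation*, J. London Math. Soc. 33 (1986), 473–483.

[IKO1] T. Iwaniec, L. V. Kovalev, J. Onninen, *The Nitsche conjecture*, J. Amer. Math. Soc. 24 (2011), 345–373.

[IKO2] T. Iwaniec, L. V. Kovalev, J. Onninen, *Doubly connected minimal surfaces and extremal harmonic mappings*, J. Geom. Anal. 22 (2012); arXiv:0912.3542.

[IKO3] T. Iwaniec, L. V. Kovalev, J. Onninen, *The harmonic mapping problem and affine capacity*, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011); arXiv:1001.2124.

[KL] L. V. Kovalev, L. Li, *On the existence of harmonic mappings between doubly connected domains*, arXiv:1604.01139.
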